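# Fourier dimension of curved hypersurfaces of finite smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth hypersurface of $\mathbb R^{m+1}$ with non-zero Gaussian curvature is a Salem set. We determine exactly how much regularity this statement requires. For real $k\ge2$, it holds for all hypersurfaces of class $C^k$ if and only if $k\ge\max\{m/2,(m+6)/4\}$. In particular, it fails for some uniformly convex $C^2$ hypersurfaces in $\mathbb R^4$. For $k\ge3$ we also show that the least possible Fourier dimension is $\min\{m,2k\}$. The measures with optimal decay come from correcting the density scale by scale, and the counterexamples from periodic perturbations of a quadric.

## 1. Introduction

Let $S$ be a hypersurface in $\mathbb R^{m+1}$. We write $e(t)=e^{2\pi it}$ and $\langle\xi\rangle=1+|\xi|$, and for a finite measure $\mu$ we set

$$\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x),\qquad [\mu]_s=\sup_\xi\,\langle\xi\rangle^s|\widehat\mu(\xi)|.\tag{1.1}$$

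The *Fourier dimension* $\dim_FS$ is the supremum of the numbers $2s\le m+1$ such that $S$ carries a compactly supported probability measure with $[\mu]_s<\infty$. It cannot exceed the Hausdorff dimension $m$, and $S$ is a *Salem set* when the two agree (see [Ma]). We call $S$ *curved* if its Gaussian curvature is non-zero at some point. For non-integer $k$, $C^k$ denotes the Hölder class.

Smooth curved hypersurfaces are the basic examples of Salem sets, by the estimates of Hlawka, Herz and Littman [Hl, He, Li]. For plane curves the class $C^2$ is enough (see also Kaufman [Ka]). In higher dimensions the classical arguments use a number of derivatives which grows with $m$. Recent work has determined the Fourier dimension of smooth hypersurfaces of constant rank [Zh], and the possible codimensions of Salem submanifolds [De]. The latter paper also discusses regularity, and arrives at the condition $k\ge\lceil m/2\rceil$ for its lower bounds when $m>4$.

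Our purpose is to find the exact regularity at which curvature forces the Salem property.

**Theorem 1.2.** *Let $m\ge1$ and let $k\ge2$ be real. Every curved $C^k$ hypersurface of $\mathbb R^{m+1}$ is a Salem set if and only if*

$$k\ge\max\Big\{\frac m2,\ \frac{m+6}4\Big\}.$$

Thus $C^2$ suffices only in $\mathbb R^2$ and $\mathbb R^3$. For $m=3,4,5$ the critical indices are $9/4$, $5/2$, $11/4$, and for $m\ge6$ the critical index is $m/2$. Among integers, $k\ge\lceil m/2\rceil$ is the right condition when $m\ge5$, but not when $m=3,4$. It cannot be reached with a fixed smooth density, as we show in the Appendix.

Theorem 1.2 follows from two quantitative results. The first produces measures.

**Theorem 1.3.** *Let $S$ be a curved $C^k$ hypersurface, $k\ge2$, and let $0<s<\min\{m/2,\,k,\,2k-3\}$. Then $S$ carries a probability measure with continuous, compactly supported density and $[\mu]_s<\infty$. Hence*

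$$\dim_FS\ge\min\{m,\ 2k,\ 4k-6\}.$$

The second gives obstructions which apply to every measure on the surface.

**Theorem 1.4.** *For each $k\ge2$ there exists $\varphi\in C^k([0,1]^m)$, with $\|D^2\varphi-I\|<1/2$ everywhere, whose graph $S$ satisfies*

1. $\dim_FS\le2k$;
2. $\dim_FS\le\frac23(m+2k-3)$, *if $k<3$.*

Indeed, under the condition of Theorem 1.2 the minimum in Theorem 1.3 equals $m$. If $k<m/2$, part 1 gives $\dim_FS<m$. If $m/2\le k<(m+6)/4$, then $k<3$ and part 2 gives $\dim_FS<m$. The two theorems also show that the least Fourier dimension of a curved $C^k$ hypersurface is $\min\{m,2k\}$ whenever $k\ge3$. For $k<3$ below the critical index, we do not determine its exact value.

Both proofs concern functions which nearly vanish on a surface but have a large normal derivative there. Such functions go back to Schwartz's example of non-synthesis on the sphere [Sc]. Suppose one of them has a small Fourier transform, in a suitable weighted $L^1$ norm. Then a slight corrugation of the surface makes it essentially positive, and this prevents Fourier decay. If no such function exists, duality allows us to compensate each corrugation by a change of density. The required bound on normal derivatives comes from a form of the IMS localization formula [CFKS, Ch. 3], applied to a Littlewood–Paley decomposition adapted to the normal directions.

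For other effects of finite smoothness, see [Ek] on the Fourier dimension of $C^k$ images of sets, and [CZ] on the Mizohata–Takeuchi conjecture.

## 2. Oscillatory integrals on regularized graphs

This section fixes the notation for Theorem 1.3 and collects three elementary lemmas. We write $x=(y,x_{m+1})$ and $\xi=(\eta,\tau)$, with $y,\eta\in\mathbb R^m$.

### 2.1. Regularization

After a rigid motion, a piece of $S$ is the graph of a function $\varphi$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $A=D^2\varphi(0)$ invertible. Cut off $\varphi-\frac12Ay\cdot y$ outside a small ball. We may then assume that this difference belongs to $C^k_c(\mathbb R^m)$ and has a Hessian as small as we wish.

Fix a non-zero $\chi\in C_c^\infty$, with $0\le\chi\le1$, supported in a small ball where $\varphi$ has not been changed. Let $K$ be the ball $|y|\le1+2\sqrt m$. For functions $\psi,f$ on $\mathbb R^m$, define

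$$\int G\,d\mu_{\psi,f}=\int G(y,\psi(y))\,f(y)\chi(y)\,dy,\qquad \Phi_\xi^\psi(y)=\eta\cdot y+\tau\psi(y).$$

For $\Omega\ge1$, we say that $\psi$ is *$\Omega$-regular* if, with fixed constants,

$$|\nabla\psi(0)|\le C,\qquad\|D^2\psi-A\|\le\frac1{2\|A^{-1}\|},\qquad|\partial^\alpha\psi|\le C_\alpha\Omega^{|\alpha|-2}\quad(|\alpha|\ge2).\tag{2.1}$$

Take $\kappa\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil k\rceil$. Put $\varphi_\omega=\varphi*\omega^m\kappa(\omega\,\cdot)$ for $\omega\ge1$. Then $\varphi_\omega$ is $\omega$-regular, $\varphi_\omega\to\varphi$ uniformly, and Taylor's formula gives

$$|\partial^\alpha(\varphi_{\omega'}-\varphi_\omega)|\le C_\alpha\,\omega^{-k}\,\omega'^{\,|\alpha|},\qquad\omega\le\omega'.\tag{2.2}$$

The gradient of a regular function is bi-Lipschitz and bounded on $K$. Therefore

$$\big|\{y\in K:\ |\nabla\Phi_\xi^\psi(y)|\le\Lambda\}\big|\lesssim\min\{1,\Lambda/\langle\xi\rangle\}^m,\qquad\Lambda\ge1.\tag{2.3}$$

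To see this, use the bi-Lipschitz property if $|\tau|\ge c|\xi|$. Otherwise $|\nabla\Phi^\psi_\xi|\ge|\xi|/2$ on $K$.

### 2.2. Non-stationary phase

Given an integer $N$, we measure amplitudes in $W^{N,\infty}$ by

$$\|a\|_\Omega=\max_{|\alpha|\le N}\Omega^{-|\alpha|}\|\partial^\alpha a\|_\infty .$$

This norm decreases as $\Omega$ increases, and $\|ab\|_\Omega\le2^N\|a\|_\Omega\|b\|_\Omega$.

**Lemma 2.4.** *Given $0<\varepsilon<1$ and $M\ge m$, there is $N$ with the following property. Let $\psi$ be $\Omega$-regular, $\Phi=\Phi_\xi^\psi$ and $L=\Omega+|\xi|^{1/2}$. Let $a$ be supported in $K$, with $\|a\|_L\le1$. Then:*

1. *if $|\nabla\Phi|\ge\Lambda\ge L^{1+\varepsilon}$ on the support of $a$, then $|\int a\,e(\Phi)|\lesssim\Lambda^{-M}$;*
2. *in all cases, $|\int a\,e(\Phi)|\lesssim(L^{1+\varepsilon}/\langle\xi\rangle)^m$.*

**Proof.** By (2.1), $|\partial^\alpha\Phi|\lesssim L^{|\alpha|}$ for $|\alpha|\ge2$. In the first case it follows that

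$$\big|\partial^\alpha(\nabla\Phi/|\nabla\Phi|^2)\big|\lesssim\Lambda^{-1}L^{|\alpha|}$$

on the support of $a$. Integrating by parts $N$ times gives the bound $(L/\Lambda)^N\le\Lambda^{-N\varepsilon/(1+\varepsilon)}$.

For the second assertion, fix a smooth $\beta$ with $0\le\beta\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. With $\Lambda=L^{1+\varepsilon}$ we have $\|\beta(\nabla\Phi/\Lambda)\|_L\lesssim1$. Apply (2.3) to $a\,\beta(\nabla\Phi/\Lambda)$ and part 1 to the rest. Finally, $\Lambda^{-M}\le(\Lambda/\langle\xi\rangle)^m$ because $\Lambda^2\ge\langle\xi\rangle$. ∎

### 2.3. Exponential sums and duality

In §§2 and 3, $G$ denotes a finite sum $G(x)=\sum c_\xi e(\xi\cdot x)$ with arbitrary frequencies in $\mathbb R^{m+1}$. We put

$$\mathcal N(G)=\sum|c_\xi|\langle\xi\rangle^{-s},\qquad q(D)G=\sum q(\xi)c_\xi\,e(\xi\cdot x).\tag{2.5}$$

**Lemma 2.6.** *Let $\mathcal D=\{\delta:\|\delta\|_R\le c\}$ be a ball of complex-valued functions, and let $\|G\|_{\mathcal D}=\sup_{\delta\in\mathcal D}|\int G\,d\mu_{\psi,\delta}|$. Suppose that a real measure $\nu$ satisfies*

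$$\Big|\int G\,d\nu\Big|\le\|G\|_{\mathcal D}+b\,\mathcal N(G)\quad\text{for all }G.$$

*Then there is a real $\delta\in\mathcal D$ with $[\nu-\mu_{\psi,\delta}]_s\le b$.*

**Proof.** The set $\mathcal D$ is compact for locally uniform convergence. For a finite set $\Xi$ of frequencies, consider the vectors

$$(\widehat\mu_{\psi,\delta}(\xi)+t_\xi)_{\xi\in\Xi},\qquad\delta\in\mathcal D,\quad|t_\xi|\le b\langle\xi\rangle^{-s}.$$

They form a compact, convex, balanced set with support function $\|G\|_{\mathcal D}+b\mathcal N(G)$. By separation, this set contains $(\widehat\nu(\xi))_{\xi\in\Xi}$. Compactness gives a single $\delta$ valid for all frequencies. Since $\nu$ is real, $\bar\delta$ has the same property, and so does $\operatorname{Re}\delta$. ∎

The last lemma is the localization formula mentioned in the introduction.

**Lemma 2.7.** *If $\nu$ is a finite positive measure and $q$ is real, then*

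$$\int|q(D)G|^2d\nu=\operatorname{Re}\int G\,\overline{q^2(D)G}\,d\nu-\frac12\sum_{\xi,\xi'}c_\xi\overline{c_{\xi'}}\,\big(q(\xi)-q(\xi')\big)^2\,\widehat\nu(\xi-\xi').$$

**Proof.** Expand the square and use $2ab=a^2+b^2-(a-b)^2$. ∎

## 3. Measures with optimal decay

We now prove Theorem 1.3. We pass from one regularization of $\varphi$ to the next, and correct the density at each step. Fix $s$ as in the theorem, and set

$$\sigma=\min\Big\{1,\ \frac m2-s,\ k-s,\ k-\frac{s+3}2\Big\},\qquad\gamma=\frac\sigma4,\qquad\varepsilon=\frac{\sigma}{4(4k+m)}.\tag{3.1}$$

Let $N$ be given by Lemma 2.4 for $M=2m+3$. Constants may depend on these choices and on $\varphi,\chi,\kappa$, but not on $\omega$, $\rho$ or $G$ below. Since $m(1-\varepsilon)/2>s$, Lemma 2.4 shows that $[\mu_{\psi,f}]_s$ is finite whenever $\psi$ is regular and $f\in W^{N,\infty}$.

### 3.1. The proof of Theorem 1.3

The following proposition is the inductive step.

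**Proposition 3.2.** *Let $\omega$ be sufficiently large, $\omega'=\omega^{1+\varepsilon}$ and $R=\omega'^{\,1+\varepsilon}$. Let $\rho$ be real, with $\|\rho-1\|_{\omega'}\le1/4$. Then there is a real $\delta$ with $\|\delta\|_R\le R^{-\gamma}$ and*

$$[\mu_{\varphi_{\omega'},\rho-\delta}-\mu_{\varphi_\omega,\rho}]_s\le CR^{-\gamma}\big(1+[\mu_{\varphi_\omega,\rho}]_s\big).$$

Assume this for the moment. Let $\omega_j=\omega_0^{(1+\varepsilon)^j}$, with $\omega_0$ so large that the proposition applies and $\sum_j\omega_j^{-\gamma}\le1/4$. Starting from $\rho_0=1$, define $\rho_{j+1}=\rho_j-\delta_j$ by applying the proposition with $\omega=\omega_j$. The hypothesis persists, because

$$\|\rho_j-1\|_{\omega_{j+1}}\le\sum_{i<j}\omega_{i+2}^{-\gamma}\le\frac14.$$

The measures $\mu_j=\mu_{\varphi_{\omega_j},\rho_j}$ satisfy

$$1+[\mu_{j+1}]_s\le(1+C\omega_{j+2}^{-\gamma})(1+[\mu_j]_s),$$

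so $[\mu_j]_s$ is bounded. The $\rho_j$ converge uniformly to a continuous $\rho\ge3/4$. Hence $\mu_{\varphi,\rho}$ is a positive measure on $S$ with $[\mu_{\varphi,\rho}]_s<\infty$, and the theorem follows. ∎

We turn to the proposition. Write

$$\psi=\varphi_{\omega'},\qquad h=\varphi_{\omega'}-\varphi_\omega,\qquad\nu=\mu_{\psi,\rho}-\mu_{\varphi_\omega,\rho},\qquad\mathcal D=\{\delta:\|\delta\|_R\le R^{-\gamma}\}.$$

Let $b<\infty$ be the infimum of $[\nu-\mu_{\psi,\delta}]_s$ over real $\delta\in\mathcal D$. Choose a real $\delta_*\in\mathcal D$ for which this quantity is at most $b+1$, and put

$$\mu=\mu_{\psi,\rho-\delta_*},\qquad B=1+[\mu]_s\le2+b+[\mu_{\varphi_\omega,\rho}]_s.$$

For large $\omega$ we have $1/2\le\rho-\delta_*\le3/2$, so $\mu$ is positive. We shall use its decay to prove that

$$\Big|\int G\,d\nu\Big|\le\|G\|_{\mathcal D}+CR^{-\gamma}B\,\mathcal N(G).\tag{3.3}$$

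This is sufficient. Lemma 2.6 then provides a real $\delta\in\mathcal D$ with

$$b\le[\nu-\mu_{\psi,\delta}]_s\le CR^{-\gamma}B.$$

Once $CR^{-\gamma}\le1/2$, we can absorb $b$ and obtain $B\lesssim1+[\mu_{\varphi_\omega,\rho}]_s$. This proves Proposition 3.2, subject to (3.3).

### 3.2. Reduction to normal derivatives

Let $\{\theta_\lambda\}$, $\lambda=1,2,4,\dots$, be a smooth dyadic partition of unity on $\mathbb R^{m+1}$. Here $\theta_1$ is supported in $|\xi|\le2$, and the other $\theta_\lambda$ in $\lambda/2\le|\xi|\le2\lambda$. We shall only use $\lambda\le R^{3/2}$, and for these values we put $r=\min\{1,R/\lambda\}$. Since $m>2s$,

$$r\lambda\le R,\qquad r\ge R^{-1/2},\qquad r^m\lambda^{s+2}\le R^{s+3},\qquad\omega^{-k}\le R^{-k+2k\varepsilon}.\tag{3.4}$$

Fix a smooth $w\ge0$, supported in $(-1,1)^m$, whose integer translates sum to $1$. Let $w_z(y)=w((y-z)/r)$, where $z$ runs over the points of $r\mathbb Z^m$ for which this function meets the support of $\chi$. With $C_0$ a large constant, define

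$$\beta_z(\xi)=\beta\Big(\frac{\eta+\tau\nabla\psi(z)}{C_0R}\Big),\qquad q_z(\xi)=\tau\,\theta_\lambda(\xi)\,\beta_z(\xi).$$

The dependence on $\lambda$ is left implicit. We have

$$|q_z|\lesssim\lambda,\qquad|\nabla q_z|\lesssim1/r.\tag{3.5}$$

If $\xi$ belongs to the support of $\theta_\lambda\beta_z$, then $|\nabla\Phi_\xi^\psi|\lesssim R$ on the support of $w_z$. By (2.3), for given $\xi$ and $\lambda$ this happens for only $O(1)$ points $z$.

**Lemma 3.6.** *For every $G$,*

$$\Big|\int G\,d\nu\Big|\lesssim\omega^{-k}\sum_{\lambda\le R^{3/2}}\sum_z\int w_z\,|q_z(D)G|\,d\mu+R^{-\gamma}\mathcal N(G).$$

**Proof.** The functions $\psi_t=\varphi_\omega+th$, $0\le t\le1$, are $\omega'$-regular, and $\|h\|_{\omega'}\lesssim\omega^{-k}$ by (2.2). Moreover,

$$\widehat\nu(\xi)=2\pi i\tau\int_0^1\!\!\int\chi\rho h\;e(\Phi_\xi^{\psi_t})\,dy\,dt.\tag{3.7}$$

We first dispose of the high frequencies. If $|\xi|\ge R^2$, apply Lemma 2.4(2) to each of the two measures defining $\nu$. This gives

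$$\langle\xi\rangle^s|\widehat\nu(\xi)|\lesssim|\xi|^{s-m(1-\varepsilon)/2}\le R^{-\gamma}.$$

If $R^{3/2}/2\le|\xi|\le R^2$, apply the same lemma in (3.7) to get

$$\langle\xi\rangle^s|\widehat\nu(\xi)|\lesssim R^{(2k+m)\varepsilon}\,|\xi|^{s+1-m}R^{m-k}.$$

At $|\xi|=R^{3/2}$ and $|\xi|=R^2$, the product of the last two factors is $R$ raised to the powers

$$\Big(s-\frac m2\Big)+\Big(\frac{s+3}2-k\Big)\qquad\text{and}\qquad(2s-m)+(2-k).$$

Both are at most $-2\sigma$, so the bound is $O(R^{-\gamma})$ throughout this range.

Now let $\lambda\le R^{3/2}$ and let $\xi$ lie in the support of $\theta_\lambda$. Insert $1=\sum_zw_z(y)\,[\beta_z(\xi)+(1-\beta_z(\xi))]$ in (3.7).

Suppose that $\beta_z(\xi)\ne1$. We have $\lambda r\le R$ and $\lambda|\nabla h|\lesssim R$. Hence, if $C_0$ is large, on the support of $w_z$

$$|\nabla\Phi_\xi^{\psi_t}|\ge4R\ge(\omega'+|\xi|^{1/2})^{1+\varepsilon}.$$

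By Lemma 2.4(1), the terms containing $1-\beta_z$ contribute $O(\lambda R^{m/2-M})=O(R^{-1}\lambda^{-s})$ in total.

In the $O(1)$ remaining terms we replace $\psi_t$ by $\psi$. By (3.4), the error is

$$O(r^m\lambda^2\omega^{-2k})=O(R^{s+3-2k+4k\varepsilon}\lambda^{-s})=O(R^{-\gamma}\lambda^{-s}).$$

We have shown that, for all $\xi$,

$$\widehat\nu(\xi)=2\pi i\sum_{\lambda\le R^{3/2}}\sum_zq_z(\xi)\int\chi\rho h\,w_z\,e(\Phi_\xi^\psi)\,dy+O(R^{-\gamma}\langle\xi\rangle^{-s}).$$

Multiply by $c_\xi$ and sum. The lemma follows, since $|\rho h|\lesssim\omega^{-k}(\rho-\delta_*)$. ∎

### 3.3. The quadratic estimate

Fix $\lambda\le R^{3/2}$. To apply Lemma 2.7 to the measures $w_z\mu$, we need to control

$$E_z(\xi')=\sup_{\xi\in\operatorname{supp}q_z}\big(q_z(\xi)-q_z(\xi')\big)^2\,\big|\widehat{w_z\mu}(\xi-\xi')\big|.$$

**Lemma 3.8.** *For every $\xi'\in\mathbb R^{m+1}$,*

$$\lambda^s\langle\xi'\rangle^s\sum_zr^mE_z(\xi')\lesssim B\,R^{m\varepsilon}\,(R^{2s}+R^{s+3}).$$

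**Proof.** We first observe that

$$|\widehat{w_z\mu}(\zeta)|\lesssim B\,(r^{-2}+|\zeta|)^{-s}.\tag{3.9}$$

For $|\zeta|\le r^{-2}$, use the total mass, which is $O(r^m)=O(r^{2s})$. Otherwise, expand $w_z$ in a Fourier integral on $\mathbb R^m$. Frequencies smaller than $|\zeta|/2$ contribute $O(B|\zeta|^{-s})$. The others contribute $O((r|\zeta|)^{-m})=O(|\zeta|^{-m/2})$.

Next, put $\Lambda=R^{1+\varepsilon}+r\langle\xi'\rangle$. Considering separately $\langle\xi'\rangle\le R^{3/2}$ and $\langle\xi'\rangle>R^{3/2}$, we see that $\Lambda\ge\langle\xi'\rangle^{(1+\varepsilon)/2}$. Call $z$ *near* if $|\eta'+\tau'\nabla\psi(z)|\le C_1\Lambda$, with $C_1$ a large constant.

If $z$ is not near and $\xi\in\operatorname{supp}q_z$, then $|\nabla\Phi^\psi_{\xi-\xi'}|\ge C_1\Lambda/2$ on the support of $w_z$. Lemma 2.4(1), with $\Omega=R$, gives $E_z(\xi')\lesssim\lambda^2\Lambda^{-M}$. As $\Lambda^{-M}\le R^{-s/2}\langle\xi'\rangle^{-s}$ and $\sum_zr^m\lesssim1$, these points contribute $O(R^{s+3})$.

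For the other points, (2.3) gives

$$\sum_{z\text{ near}}r^m\lesssim R^{m\varepsilon}\min\{1,\ r+R/\langle\xi'\rangle\}^m.\tag{3.10}$$

When $\langle\xi'\rangle\gtrsim\lambda$, the right side is $O(R^{m\varepsilon}r^m)$. We distinguish three cases, and omit the common factor $BR^{m\varepsilon}$.

(a) *$\langle\xi'\rangle\ge8\lambda$.* By (3.5) and (3.9), $E_z(\xi')\lesssim B\lambda^2\langle\xi'\rangle^{-s}$. The contribution is at most a constant times $r^m\lambda^{s+2}\le R^{s+3}$.

(b) *$\langle\xi'\rangle\le\lambda/8$.* Now $E_z(\xi')\lesssim B\lambda^{2-s}$ and $r\le R/\langle\xi'\rangle$. The contribution is at most a constant times

$$\lambda^2\langle\xi'\rangle^s\min\{1,R/\langle\xi'\rangle\}^m\le\lambda^2R^s\le R^{s+3}.$$

(c) *$\lambda/8<\langle\xi'\rangle<8\lambda$.* Here we use both bounds in (3.5):

$$E_z(\xi')\lesssim B\sup_{T\ge0}\frac{\min\{T/r,\lambda\}^2}{(r^{-2}+T)^s}\lesssim B\big(r^{2s-6}+\lambda^2(r\lambda)^{-s}\big).$$

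Since $r^m\le r^{2s}$, the contribution is at most a constant times

$$(r\lambda)^{2s}r^{2s-6}+(r\lambda)^s\lambda^2.$$

The second term is at most $R^{s+3}$. The first is at most $R^{2s}$ if $s\ge3$. If $s<3$ it is at most $R^{s+3}$, because $r\ge R^{-1/2}$. ∎

**Proof of (3.3).** Let $a_z=\sum_{\xi\in\operatorname{supp}q_z}|c_\xi|$, and discard the points with $a_z=0$. By bounded overlap,

$$\sum_za_z\lesssim\lambda^s\mathcal N(G).$$

The Cauchy–Schwarz inequality and Lemma 2.7 give

$$\int w_z|q_z(D)G|\,d\mu\lesssim r^{m/2}\big(I_z^{1/2}+J_z^{1/2}\big),$$

where

$$I_z=\Big|\int w_z\,G\,\overline{q_z^2(D)G}\,d\mu\Big|,\qquad J_z=a_z\sum_{\xi'}|c_{\xi'}|\,E_z(\xi').$$

To estimate $I_z$, consider the functions

$$\delta_z(y)=\frac{w_z(y)\,(\rho-\delta_*)(y)}{\lambda^2a_z}\;\overline{q_z^2(D)G}\,(y,\psi(y)).$$

For $\xi\in\operatorname{supp}q_z$, all derivatives of $\Phi_\xi^\psi$ of order $j\ge1$ are $O(R^j)$ on the support of $w_z$. Hence $\|\delta_z\|_R\lesssim1$. The supports have bounded overlap, so any sum of the $\delta_z$ with unimodular coefficients lies in $CR^\gamma\mathcal D$. It follows that

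$$\sum_z\frac{I_z}{\lambda^2a_z}\lesssim R^\gamma\|G\|_{\mathcal D}.$$

By Cauchy–Schwarz and (3.4),

$$\sum_zr^{m/2}I_z^{1/2}\lesssim R^{(s+3)/2}\big(R^\gamma\,\mathcal N(G)\,\|G\|_{\mathcal D}\big)^{1/2}.$$

Similarly, Cauchy–Schwarz and Lemma 3.8 yield

$$\sum_zr^{m/2}J_z^{1/2}\lesssim B^{1/2}R^{m\varepsilon/2}\big(R^s+R^{(s+3)/2}\big)\mathcal N(G).$$

We insert these bounds in Lemma 3.6. There are $O(\log R)$ values of $\lambda$, and by (3.1) and (3.4)

$$\omega^{-k}R^{m\varepsilon/2}\big(R^s+R^{(s+3)/2}\big)\log R\lesssim R^{-\sigma/2}.$$

Therefore

$$\Big|\int G\,d\nu\Big|\le CR^{-\sigma/2}\big(R^\gamma\mathcal N(G)\|G\|_{\mathcal D}\big)^{1/2}+CR^{-\gamma}B\,\mathcal N(G).$$

The first term is at most $\|G\|_{\mathcal D}+C^2R^{\gamma-\sigma}\mathcal N(G)$. Since $\sigma=4\gamma$, this proves (3.3) and completes the proof of Theorem 1.3. ∎

## 4. Necessary conditions

In this section we prove Theorem 1.4, and show that its conclusion is in fact generic.

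### 4.1. A category argument

Let $X^k$ be the closure of the smooth functions in $C^k([0,1]^m)$. Let $\mathcal U$ be its open subset defined by $\sup\|D^2\varphi-I\|<1/2$. For $s,H>0$, denote by $\mathcal F_{s,H}$ the set of $\varphi\in\mathcal U$ whose graph carries a probability measure with $[\mu]_s\le H$. By weak compactness, $\mathcal F_{s,H}$ is closed in $\mathcal U$. By Baire's theorem, Theorem 1.4 is a consequence of the following statement.

**Proposition 4.1.** *The set $\mathcal F_{s,H}$ has empty interior in each of the following cases:*

1. $s>k$;
2. $k<3$ *and* $(m+2k-3)/3<s<m/2$.

If the interval in case 2 is empty, part 2 of the theorem already follows from $\dim_FS\le m$.

It suffices to approximate each smooth $\varphi_0\in\mathcal U$ by functions outside $\mathcal F_{s,H}$. We shall use two simple facts about a probability measure with $[\mu]_s\le H$. Let $F$ be constant, or a test function of $x$, or a test function of $y$ alone. Fourier inversion gives

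$$\Big|\int F\,e(\xi\cdot x)\,d\mu\Big|\le C_FH\langle\xi\rangle^{-s}.\tag{4.2}$$

Consequently, if $p$ is smooth and $\mathbb Z^m$-periodic with mean $\bar p$, then

$$\int F\,p(y/a)\,d\mu=\bar p\int F\,d\mu+O_{F,p}(Ha^s),\qquad0<a\le1.\tag{4.3}$$

### 4.2. Corrugated graphs

For case 1, choose $k<k'<s$ and let

$$\varphi(y)=\varphi_0(y)+\omega^{-k'}\cos(2\pi\omega y_1).$$

Then $\varphi\to\varphi_0$ in $C^k$ as $\omega\to\infty$. Let $F$ be a fixed test function equal to $x_{m+1}-\varphi_0(y)$ on all these graphs. If the graph of $\varphi$ carries a probability measure with $[\mu]_s\le H$, then

$$\int F\cos(2\pi\omega y_1)\,d\mu=\omega^{-k'}\int\cos^2(2\pi\omega y_1)\,d\mu=\omega^{-k'}\Big(\frac12+O(H\omega^{-s})\Big).$$

By (4.2) the left side is $O(H\omega^{-s})$. This is impossible for large $\omega$. ∎

### 4.3. Periodic perturbations of quadrics

Case 2 rests on the following observation. On a quadric, a suitable sum of localized plane waves coincides with a periodic function of $y$ alone. The difference vanishes on the quadric but has a large normal derivative.

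We begin by making $\varphi_0$ quadratic on many small cubes. Let $\zeta_0\in C_c^\infty((0,1)^m)$ equal $1$ on $P=[1/4,3/4]^m$. Let $a$ be the reciprocal of an integer. For $v\in a\mathbb Z^m\cap[0,1)^m$, let $T_v$ be the second order Taylor polynomial of $\varphi_0$ at $v$, and let $A_v$ be its Hessian. The function

$$\varphi_1=\varphi_0+\sum_v\zeta_0\Big(\frac{y-v}a\Big)(T_v-\varphi_0)$$

equals $T_v$ on $v+aP$. Moreover $\|\varphi_1-\varphi_0\|_{C^k}\lesssim a^{3-k}$, which is small because $k<3$.

Fix a non-zero smooth $\zeta\ge0$ supported in $P$, and set $\zeta_v(y)=\zeta((y-v)/a)$. Take $a$ small enough in terms of $H$ and $s$. By (4.3), every probability measure over $[0,1]^m$ with $[\mu]_s\le H$ then satisfies

$$\int\zeta_v\,d\mu\ge c:=\frac{a^m}2\int\zeta\quad\text{for some }v.\tag{4.4}$$

From now on $a$ is fixed, and constants may depend on $a$ and $H$.

Choose $k'>k$ with $m+2k'-3<3s$. Let $\lambda\to\infty$, and put

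$$r=\lambda^{-1/3},\qquad t=\lambda^{1-2k'/3}.$$

Note that $t\to0$. Take a real $g\in C_c^\infty((0,1)^m)$ with $\int g^2=1$, and define

$$u_v(y)=\sum_{z\in r\mathbb Z^m}g\Big(\frac{y-z}r\Big)\,e\Big(\frac\lambda2A_v(y-z)\cdot(y-z)\Big),$$

$$\varphi=\varphi_1+\frac t\lambda\sum_v\zeta_0\Big(\frac{y-v}a\Big)\operatorname{Re}u_v.$$

The derivatives of $u_v$ of order $j$ are $O(\lambda^{2j/3})$. Hence $\|\varphi-\varphi_1\|_{C^k}\lesssim\lambda^{2(k-k')/3}\to0$.

Suppose that the graph of $\varphi$ carries a probability measure with $[\mu]_s\le H$, and choose $v$ as in (4.4). Let $L_z$ be the affine function tangent to $T_v$ at $z$, and put

$$U(x)=\sum_{z\in r\mathbb Z^m}g\Big(\frac{y-z}r\Big)\,e\big(\lambda(x_{m+1}-L_z(y))\big).$$

Since $T_v(y)-L_z(y)=\frac12A_v(y-z)\cdot(y-z)$, we have $U=u_v\,e(t\operatorname{Re}u_v)$ on the part of the graph above $v+aP$. Therefore

$$\operatorname{Im}\int\zeta_v\,(U-u_v)\,d\mu=2\pi t\int\zeta_v\,(\operatorname{Re}u_v)^2\,d\mu+O(t^2).\tag{4.5}$$

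We estimate the two terms on the left separately. The function $\zeta_vU$ is a sum of $O(r^{-m})$ terms. Each is a plane wave with last frequency coordinate $\lambda$, multiplied by a function of $y$ whose Fourier transform has $L^1$ norm $O(1)$. Thus

$$\Big|\int\zeta_vU\,d\mu\Big|\lesssim r^{-m}\lambda^{-s}=\lambda^{m/3-s}=o(t).$$

The function $u_v$ is $r\mathbb Z^m$-periodic. With $T=\lambda r^2$, its coefficient at the frequency $n/r$ is

$$\int g(y)\,e\Big(\frac T2A_vy\cdot y-n\cdot y\Big)\,dy.$$

By stationary phase [St, Ch. VIII], this is $O(T^{-m/2})$. Since $g$ vanishes near the origin, it decays rapidly in $T+|n|$ unless $|n|\sim T$. Then (4.2) and $s<m/2$ give

$$\Big|\int\zeta_vu_v\,d\mu\Big|\lesssim T^{m/2}(T/r)^{-s}=\lambda^{m/6-2s/3}\le\lambda^{m/3-s}=o(t).$$

The same estimate holds for $u_v^2$, with $g^2$ and $2A_v$ in place of $g$ and $A_v$. Also, (4.3) gives $\int\zeta_v|u_v|^2d\mu=\int\zeta_v\,d\mu+o(1)$. Since $2(\operatorname{Re}u_v)^2=|u_v|^2+\operatorname{Re}u_v^2$, the right side of (4.5) is at least $(\pi c+o(1))\,t$. The left side is $o(t)$.

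All these estimates are uniform in $\mu$. Hence $\varphi\notin\mathcal F_{s,H}$ for large $\lambda$, which proves Proposition 4.1 and Theorem 1.4. ∎

## 5. Appendix: the case of a fixed density

We finish by showing that the correction of the density in §3 cannot be omitted. A density chosen in advance gives, in general, no more decay than $k-1$.

**Proposition 5.1.** *Fix a non-zero $\chi\in C_c^\infty((0,1)^m)$ with $\chi\ge0$. For $\varphi$ in a residual subset of $\mathcal U$, we have $[\mu_{\varphi,1}]_s=\infty$ for every $s>k-1$.*

**Proof.** The sets $\{\varphi:[\mu_{\varphi,1}]_s\le H\}$ are closed. Given a smooth $\varphi_0\in\mathcal U$, choose $p\in\mathbb R^m$ with $|p|>\sup|\nabla\varphi_0|$. Put $\xi=\lambda(p,1)$ and $\Phi=\Phi_\xi^{\varphi_0}$. For $k<k'<s+1$, the functions

$$\varphi=\varphi_0+\lambda^{-k'}\cos2\pi\Phi$$

tend to $\varphi_0$ in $C^k$ as $\lambda\to\infty$. The phase $\Phi$ has no stationary point, so a first order expansion gives

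$$\widehat\mu_{\varphi,1}(\xi)=\pi i\,\lambda^{1-k'}\int\chi+O(\lambda^{2-2k'}).$$

Thus $[\mu_{\varphi,1}]_s\to\infty$, and the closed sets above have empty interior. ∎

**Remark 5.2.** When $2\le k<3$ and $k$ is below the critical index of Theorem 1.2, our results place the least Fourier dimension between $4k-6$ and $\min\{2k,\frac23(m+2k-3)\}$. For $m\le6$ these bounds meet as $k$ approaches the critical index. The exact value below it remains open.
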